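\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}[1]{T\langle #1\rangle}
\DeclareMathOperator{\mdr}{mdr}

\title[Generic splitting types in a linear range]{Generic splitting types and Terao's conjecture\\ in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generic splitting type $(k,d-1-k)$ of an arrangement of $d$ complex lines is determined by the intersection lattice whenever $k\le cd$, for an absolute constant $c>1/3$. In particular, there is a constant $C<2$ such that Terao's conjecture holds for all free line arrangements with exponents $d_2\ge Cd_1$. The splitting type is also combinatorial whenever the multiplicities of two points add up to at least $2k+3-(d-2k)/20$. This second criterion applies with $k/d$ arbitrarily close to $1/2$, and it is optimal up to the constant $1/20$. For the first result we show that a foliation of large degree $r$ with almost $3r$ invariant lines has three points on almost $r$ of these lines each. For the second we recover the minimal derivation from a finite group of rotations whose order can be read from the lattice. No computer calculation is used.
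\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\cA$ be a set of $d$ lines in the complex projective plane. Its logarithmic bundle $\T\cA$ has rank two and first Chern class $1-d$. If $\mdr(\cA)$ denotes the least degree of a Jacobian syzygy, the restriction of this bundle to a general line $\ell$ is
\[
 \cO_\ell(-k)\oplus\cO_\ell(k+1-d),\qquad k=k(\cA)=\min\{\mdr(\cA),\lfloor(d-1)/2\rfloor\}
\]
\cite[Proposition~2.1]{GST16}. Cook, Harbourne, Migliore and Nagel asked whether $k$ depends only on the intersection lattice \cite[Question~7.12]{CHMN}. Anghel and Stan proved this for $d\le16$ \cite{GST16}, then for $d\le18$ \cite{GST18}, and then for $d\le20$ \cite{GST20}. The answer is negative for $d=21$ and for every $d\ge53$ \cite{AAS}. So the bound on $d$ cannot be raised, and the question becomes how large $k$ may be when $d$ is arbitrary. The range $k\le7$ is covered in \cite{GST18}, and $k\le8$ in \cite{GST20}. The residual lemma of \cite{GST16} also gives the range $k\le d/3$, because the inflection curve of a foliation of degree $k$ has degree $3k$ (see Section~\ref{sec:red}). We pass this threshold by a fixed proportion of $d$.

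\begin{theorem}[Generic splitting type in a linear range]\label{thm:linear}
There is an absolute constant $c>1/3$ with the following property. If $\cA$ and $\cB$ are arrangements of $d$ lines with isomorphic lattices and $k(\cA)\le cd$, then $k(\cB)=k(\cA)$.
\end{theorem}

When two points lie on many lines, an explicit statement holds throughout the unstable range. We write $m_P$ for the number of lines through a point $P$.

\begin{theorem}[Two points of high multiplicity]\label{thm:two}
Let $\cA$ and $\cB$ be arrangements of $d$ lines with isomorphic lattices, and put $k=k(\cA)$. If two distinct points $P,Q$ of $\cA$ satisfy
\[
 m_P+m_Q\ \ge\ 2k+3-\frac{d-2k}{20},
\]
then $k(\cB)=k(\cA)$.
\end{theorem}

By the examples of \cite{AAS}, the first theorem is false with $c=4/9$, even for large $d$. The second is false with $1/20$ replaced by $2$ (Section~\ref{sec:scope}).

Terao's conjecture \cite[Conjecture~4.138]{OT} predicts that freeness is a property of the lattice. It holds for at most twenty lines \cite{GST20}; seventeen lines were settled in \cite{MSS} and \cite{GST18}, and eighteen in \cite{GST18}. For any number of lines and exponents $d_1\le d_2$, it holds if $d_1\le9$ \cite[Corollary~1.3]{GST20}, and also if some point has multiplicity at least $d_1$ \cite{Dim}.

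\begin{theorem}[Terao in a linear range]\label{thm:terao}
There is an absolute constant $C<2$ with the following property. Let $\cA$ be a free line arrangement with exponents $d_1\le d_2$, and suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_2\ge Cd_1$, or
\item $m_P+m_Q\ge2d_1+3-(d_2-d_1+1)/20$ for two distinct points $P,Q$.
\end{enumerate}
Then every arrangement with the lattice of $\cA$ is free.
\end{theorem}

The constants $c$ and $C$ come from a compactness argument, and we obtain no numerical values for them.

\subsection{The statements for saturated derivations}
A homogeneous derivation of degree $r$ is \emph{saturated} if the section of $T_{\PP^2}(r-1)$ which it defines has finitely many zeros. The theorems above reduce to two statements about such derivations.

\begin{theorem}\label{thm:transfer}
Let $\theta$ be saturated of degree $r\ge1$ and tangent to an arrangement $\cA$ of $d$ lines. Let $P\ne Q$ be two points, put $w=2r+3-m_P-m_Q$, and assume $d-2r\ge20w$. Then $\mdr(\cB)\le r$ for every arrangement $\cB$ with the lattice of $\cA$.
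\end{theorem}

\begin{theorem}\label{thm:pencils}
For every $\eta>0$ there are $\varepsilon>0$ and $r_*$ with the following property. If a saturated derivation of degree $r\ge r_*$ is tangent to an arrangement of at least $(3-\varepsilon)r$ lines, then this arrangement has three points of multiplicity at least $(1-\eta)r$.
\end{theorem}

\paragraph{Logical structure.}
Theorem~\ref{thm:two} needs only Theorem~\ref{thm:transfer}. Theorem~\ref{thm:linear} needs both statements: Theorem~\ref{thm:pencils} supplies the two points to which Theorem~\ref{thm:transfer} is applied. Theorem~\ref{thm:terao} follows from Theorems~\ref{thm:linear} and~\ref{thm:two}. None of the computer-assisted results of \cite{GST16,GST18,GST20} is used.

\paragraph{Methods.}
The reduction to saturated derivations and the residual lemma come from \cite{GST16}. For Theorem~\ref{thm:transfer}, the lines through neither $P$ nor $Q$ are viewed as affine maps which almost preserve a finite set. A Wronskian bound of Abe \cite{Abe} and Kneser's theorem \cite{Kne} show that they generate a finite group.

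For Theorem~\ref{thm:pencils} we use the balanced coordinates of Barthe and Forster \cite{Bar,For}. We also use the frame-potential computation by which de Borbon and Panov \cite{dBP} obtain inequalities of Hirzebruch--Langer type \cite{Lan}. It shows that the two lines at a typical double point are almost orthogonal. The main work is to prove that the lines cannot accumulate, in positive proportion, near one line. It follows that there are few double points, and this forces large pencils.

\subsection{Notation}
Let $S=\CC[x,y,z]$, let $E$ be the Euler derivation, and let $D(\cA)$ be the module of derivations tangent to $\cA$. The degree of a derivation is that of its coefficients, and $\mdr(\cA)$ is the least degree of an element of $D(\cA)\setminus SE$. A \emph{vertex} is a point with $m_P\ge2$. Sums over $P$ run over the vertices unless stated otherwise. With $b(\cA)=\sum_P(m_P-1)$ one has
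\[
 \sum_Pm_P(m_P-1)=d(d-1),\qquad c_2(\T\cA)=b(\cA)-(d-1).
\]

\paragraph{Organization.}
Section~\ref{sec:red} gives the reduction, and Section~\ref{sec:two} proves Theorem~\ref{thm:transfer}. Sections~\ref{sec:ext}--\ref{sec:three} prove Theorem~\ref{thm:pencils}. The main theorems are deduced in Section~\ref{sec:proof}, and their limits are discussed in Section~\ref{sec:scope}.

\section{Reduction to saturated derivations}\label{sec:red}

\begin{lemma}\label{lem:red}
Let $r=\mdr(\cA)$. There are a subarrangement $\cA_0$, obtained by deleting $s$ lines, and a saturated $\theta_0\in D(\cA_0)$ of degree $r_0\le r-s$. If $\cB$ has the lattice of $\cA$ and the corresponding subarrangement satisfies $\mdr(\cB_0)\le r_0$, then $\mdr(\cB)\le r$.
\end{lemma}
\begin{proof}
Modulo $SE$, write a minimal derivation as $h\theta_0$ with $\theta_0$ saturated, and delete the lines dividing $h$. For the last assertion, multiply a minimal derivation of $\cB_0$ by the equations of the $s$ lines of $\cB\setminus\cB_0$.
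\end{proof}

\begin{lemma}\label{lem:num}
Let $\theta\in D(\cA)$ be saturated of degree $r\ge1$, and let $d=|\cA|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every line of $\cA$ has at most $r+1$ vertices, and $m_P\le r+1$ for every $P$.
\item We have $d\le3r$, and the defect $\nu=c_2(\T\cA)-r(d-1-r)$ satisfies $0\le\nu\le(3r-d)(r+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On a line $H\in\cA$, the derivation induces a nonzero section of $\cO_H(r+1)$ which vanishes at the vertices. The polar $W_P=\det(P,E,\theta)$ has degree $r+1$ and vanishes on the lines of $\cA$ through $P$. It is nonzero, since otherwise $\theta$ would define the pencil through $P$, which has degree zero.

(ii) The defect is the length of the zero scheme $Z$ of $\theta$ as a section of $\T\cA(r)$. The inflection polynomial of $\theta$ is a nonzero form of degree $3r$ \cite{Per}. It is the product of the equation of $\cA$ and a form $R\in H^0(\cI_Z^2(3r-d))$ \cite[Proposition~4.2 and Theorem~4.3]{GST16}. All the polars vanish on $Z$, and by saturation they have no fixed component. B\'ezout's theorem for $R$ and a general polar gives the bound.
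\end{proof}

\begin{lemma}\label{lem:easy}
Let $\theta\in D(\cA)$ be saturated of degree $r$, and suppose that $r=0$ or $|\cA|=3r$. Then $\mdr(\cB)\le r$ for every $\cB$ with the lattice of $\cA$.
\end{lemma}
\begin{proof}
If $r=0$, the lines are concurrent. Any three lines have $\mdr\le1$. So let $r\ge2$ and $d=3r$. By Lemma~\ref{lem:num}, $c_2(\T\cB)=r(2r-1)<(d-1)^2/4$. By Bogomolov's inequality $\T\cB$ is not semistable, so $e=\mdr(\cB)<(d-1)/2<2r-1$. A minimal section has finitely many zeros, hence $0\le c_2(\T\cB(e))=(e-r)(e-2r+1)$. Thus $e\le r$.
\end{proof}

\section{Two points of high multiplicity}\label{sec:two}

\subsection{Almost invariant sets}

\begin{lemma}\label{lem:transl}
Let $u\ge1$ be an integer and let $X\subset\CC$ be finite, with $|X|\ge2u$. Then at most $4u-2$ nonzero numbers $t$ satisfy $|(X+t)\setminus X|\le u$.
\end{lemma}
\begin{proof}
The condition is symmetric under $t\mapsto-t$. Order $\CC$ lexicographically, and suppose that $2u$ positive numbers satisfy it. The $i$-th largest element of $X$ stays in $X$ under at most $i-1$ of these translations. So the sum of the $2u$ numbers $|(X+t)\setminus X|$ is at least $2u+\dots+1>2u^2$, a contradiction.
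\end{proof}

Let $\Omega$ be a finite symmetric generating set of an abelian group $\Gamma$, with $1\in\Omega$. Then
\begin{equation}\label{eq:growth}
 \Omega^j=\Gamma\quad\text{or}\quad|\Omega^j|\ge(j+1)|\Omega|/2\qquad(j\ge1).
\end{equation}
Indeed, Kneser's theorem \cite{Kne} states that $|F\Omega|\ge|FK|+|\Omega K|-|K|$ for finite nonempty $F$, where $K$ is the stabilizer of $F\Omega$. If $K\ne\Gamma$, then $\Omega$ meets at least two cosets of $K$, so $|F\Omega|\ge|F|+|\Omega|/2$.

\begin{lemma}\label{lem:group}
Let $X,Y,\Lambda\subset\CC^*$ be finite and nonempty, with $1\in\Lambda$ and $|\Lambda|\ge16w$, where $w\ge1$. Suppose that
\[
 |\lambda X\triangle Y|\le w,\qquad|\Lambda x\setminus Y|\le w,\qquad|\Lambda^{-1}y\setminus X|\le w
\]
for all $\lambda\in\Lambda$, $x\in X$, $y\in Y$. Then the group $\Gamma$ generated by $\Lambda$ is finite. Moreover $\Gamma X=\Gamma Y=:U$, and both $|U\setminus X|$ and $|U\setminus Y|$ are at most $4w/3$.
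\end{lemma}
\begin{proof}
A coset of $\Gamma$ which meets one of $X,Y$ meets the other in at least $15w$ points. So $\Gamma X=\Gamma Y$, and each coset $O\subset U$ contains at least $15w$ points of $X$. Put $\Omega=\Lambda\Lambda^{-1}$. Then $|\gamma X\setminus X|\le jw$ for $\gamma\in\Omega^j$.

We use the standard passage from growth to isoperimetry. Let $F$ be the smaller of $O\cap X$ and $O\setminus X$, and suppose $M=|F|>0$. For $j=\lceil4M/|\Omega|\rceil$, \eqref{eq:growth} gives $|\Omega^j|\ge2M$. Since $\sum_\gamma|\gamma F\cap F|=M^2$, some $\gamma\in\Omega^j$ has $|\gamma F\setminus F|\ge M/2$. Hence $M/2\le jw\le M/4+w$, that is, $M\le4w$. Therefore $|O\setminus X|\le4w$ in all cases, and $\Gamma$ is finite.

Let $X'=U\setminus X$. We have $|\lambda X'\setminus X'|\le w$ for $\lambda\in\Lambda$, and $X'$ has at most $4w$ points in each coset. Thus
\[
 |\Lambda|\,(|X'|-w)\le\sum_{\lambda\in\Lambda}|\lambda X'\cap X'|\le4w|X'|\le|\Lambda|\,|X'|/4 .
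\]
So $|X'|\le4w/3$. The proof for $Y$ is the same.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}
By Lemma~\ref{lem:num} we have $w\ge1$, $r\ge d-2r\ge20w$ and $m_P,m_Q\ge r+2-w$. Take $PQ$ as the line at infinity $z=0$, and let $\iota\in\{0,1\}$ record whether it belongs to $\cA$. The other lines of $\cA$ are the lines $x=\xi$ with $\xi\in X$, the lines $y=\xi$ with $\xi\in Y$, and the graphs of a set $\cG$ of invertible affine maps. Here $|X|=m_P-\iota$ and $|Y|=m_Q-\iota$ are at least $19w$.

Counting the vertices on the three kinds of affine lines gives $|gX\cup Y|\le r+1-\iota$, $|\cG x\cup Y|\le r$ and $|\cG^{-1}y\cup X|\le r$. Hence
\begin{equation}\label{eq:almost}
 |gX\triangle Y|\le w,\qquad|\cG x\setminus Y|\le w,\qquad|\cG^{-1}y\setminus X|\le w
\end{equation}
for all $g\in\cG$, $x\in X$, $y\in Y$. These counts depend only on the lattice, so \eqref{eq:almost} holds for $\cB$ as well.

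\emph{The maps of $\cG$ have at least $20w-1$ different slopes.}
The line at infinity is invariant. Otherwise it is not in $\cA$, and the normal component of $\theta$ along it is a nonzero form of degree $r$ with zeros of orders at least $m_P-1$ and $m_Q-1$ \cite[proof of Lemma~2.1(iii)]{GST18}. This is impossible, since $m_P+m_Q-2>r$.

Subtract a multiple of $E$ so that $\theta(z)=0$. Let $A,B$ be the restrictions of $\theta(x),\theta(y)$ to $z=0$; by saturation they are not both zero. If $\cA$ has $\mu_\beta$ parallel lines $\beta(x,y)=\text{const}$, then $\beta^{\mu_\beta}$ divides $\beta(A,B)$. If $(A,B)$ were a form $h$ times a constant vector, then $\beta^{\mu_\beta}$ would divide $h$ for all directions but at most one. This would give $d-1\le r+(r+1)$, which is false. So the Jacobian $A_xB_y-A_yB_x$ is a nonzero form of degree $2r-2$, and it is divisible by every $\beta^{\mu_\beta-1}$. Since $\sum\mu_\beta\ge d-1$, there are at least $d-2r+1$ directions. All but two of them are slopes of $\cG$.

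\emph{The graphs are concurrent.}
After an affine change of $y$ we may assume that $\cG$ contains the identity. Every $\gamma\in\cG^{-1}\cG$ satisfies $|\gamma X\setminus X|\le w$. Suppose that $g,h\in\cG$ do not commute. Then $g\cdot h^{-1}\cdot g^{-1}h$ is a nonzero translation. Its conjugates by $\cG$ give at least $20w-1$ different nonzero translations, each a product of five elements of $\cG^{-1}\cG$. This contradicts Lemma~\ref{lem:transl} with $u=5w$.

So the elements of $\cG$ commute. Not all of them are translations, hence they have a common fixed point, which we move to $0$. The graphs are now the lines $y=\lambda x$, $\lambda\in\Lambda$, with $1\in\Lambda$ and $|\Lambda|\ge19w$. Lemma~\ref{lem:group}, applied to $X^*=X\setminus\{0\}$ and $Y^*=Y\setminus\{0\}$, gives $\Gamma$ and $U$.

\emph{The degree is $r=|U|+1$.}
Put $f(t)=t\prod_{u\in U}(t-u)$. Then $f(\lambda t)=\lambda f(t)$ for $\lambda\in\Gamma$. Hence the homogenization $\theta_U$ of
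\[
 f(x)\,\partial_x+f(y)\,\partial_y
\]
is tangent to $\cA$. It is saturated, of degree $|U|+1\le r+2+4w/3$. The form $\det(E,\theta,\theta_U)$ vanishes on $\cA$ and has degree at most $2r+3+4w/3<d$, so it is zero. Two proportional saturated derivations have the same degree. Thus $r=|U|+1$.

\emph{Passage to $\cB$.}
The lines of $\cB$ corresponding to $\cG$ also pass through one point. They are not parallel, by Lemma~\ref{lem:transl} with $u=w$. Normalize $\cB$ like $\cA$, using the corresponding line as $y=x$. Lemma~\ref{lem:group} gives $\widehat\Gamma$ and $\widehat U$, and the derivation $\theta_{\widehat U}$ shows that $\mdr(\cB)\le|\widehat U|+1$. It remains to prove $|\widehat U|=|U|$.

Both $\Gamma$ and $\widehat\Gamma$ are generated by symbols $\lambda/\lambda'$, indexed by the ordered pairs of graphs. By \eqref{eq:growth}, the diameter $\delta$ of $\Gamma$ for these generators is at most $2|\Gamma|/|\Lambda|$. All relations in $\Gamma$ follow from those of length
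\[
 l\le2\delta+1\le5|\Gamma|/(16w),
\]
as one sees from a breadth-first spanning tree of the Cayley graph. Take such a relation $\prod_{i=1}^l\lambda_i/\lambda_i'=1$. For $x_0\in U$, put $y_i=\lambda_ix_{i-1}$ and $x_i=y_i/\lambda_i'$, so that $x_l=x_0$. The number of $x_0$ for which some $x_i\notin X$ or some $y_i\notin Y$ is at most $8wl/3\le5|\Gamma|/6<|U|$. For any other $x_0$, each of the $2l$ equations expresses that three lines of $\cA$ are concurrent. The corresponding equations hold in $\cB$, with nonzero coordinates, so the relation holds in $\widehat\Gamma$.

Thus $\Gamma$ surjects onto $\widehat\Gamma$. This argument used only Lemma~\ref{lem:group}, so it also applies in the other direction, and $|\Gamma|=|\widehat\Gamma|$. The numbers $|U|$ and $|\widehat U|$ are multiples of $|\Gamma|\ge16w$, and both lie between $|X^*|$ and $|X^*|+4w/3$. Hence they are equal.\qed

\section{Extremal sequences}\label{sec:ext}

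An \emph{extremal sequence} is a sequence of arrangements $\cA$ of $d$ lines, each tangent to a saturated derivation of degree $r$, with $d\to\infty$ and $r/d\to1/3$. In Sections~\ref{sec:ext}--\ref{sec:three} we suppress the index of the sequence and pass to subsequences freely. The symbol $o(\cdot)$ refers to this limit, and it is uniform in the lines and points concerned.

Represent each line $H$ by the unit vector $\alpha_H=(\alpha_{H,1},\alpha_{H,2},\alpha_{H,3})$ of the coefficients of an equation. Let $\pi_H=\alpha_H\alpha_H^*$ be the orthogonal projection onto it.

\begin{lemma}[Balanced coordinates; cf.\ \cite{Bar,For}]\label{lem:bal}
If $d\ge4$ and the maximal multiplicity $m$ is less than $2d/3$, then there are coordinates in which $\sum_H\pi_H=\frac d3I$.
\end{lemma}
\begin{proof}
By compactness there is $\kappa>0$ with the following property. In every orthonormal basis, at most $m$ of the $\alpha_H$ have first coordinate of modulus less than $\kappa$, and at most one has its first two coordinates of modulus less than $\kappa$. If $g\in\mathrm{SL}_3(\CC)$ has singular values $e^{t_1}\ge e^{t_2}\ge e^{t_3}$, it follows that, up to an additive constant, $\sum_H\log|g\alpha_H|$ is at least
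\[
 (d-m)t_1+(m-1)t_2+t_3=(\tfrac{2d}3-m)(t_1-t_2)+(\tfrac d3-1)(t_2-t_3).
\]
So this function of $g$ attains a minimum. In the coordinates of a minimum, its derivative along a traceless Hermitian matrix $M$ is $\operatorname{tr}(M\sum\pi_H)=0$. Hence $\sum\pi_H$ is scalar.
\end{proof}

By Lemma~\ref{lem:num}(i) we may use balanced coordinates along an extremal sequence. For a vertex $P$, represented by a unit vector $p$, let $\Pi_P=(\delta_{ij}-\bar p_ip_j)$ be the orthogonal projection onto the equations vanishing at $P$. Put
\[
 \Delta_P=\sum_{H\ni P}\pi_H-\frac{m_P}2\,\Pi_P,
\]
and let $\|\cdot\|$ be the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:tight}
Along an extremal sequence, $\sum_Pm_P=(\frac13+o(1))d^2$, and each of the sums
\[
 \sum_P(m_P-3),\qquad\sum_P\|\Delta_P\|^2,\qquad\sum_Pm_P\|\Delta_P\|
\]
is $o(d^2)$.
\end{proposition}
\begin{proof}
We have $\|\Delta_P\|^2=\sum_{H,H'\ni P}|\langle\alpha_H,\alpha_{H'}\rangle|^2-m_P^2/2$. The sum of $|\langle\alpha_H,\alpha_{H'}\rangle|^2$ over all ordered pairs of lines is $\|\sum\pi_H\|^2=d^2/3$. Two distinct lines share exactly one vertex, so
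\[
 0\le\sum_P\|\Delta_P\|^2=\frac12\Bigl(\sum_Pm_P-\frac{d(d+3)}3\Bigr).
\]
Lemma~\ref{lem:num}(i) gives $\sum m_P\le d(r+1)$. This proves the assertions on $\sum m_P$ and $\sum\|\Delta_P\|^2$. The last sum is then handled by Cauchy--Schwarz, since $\sum m_P^2\le2d^2$. Finally, Lemma~\ref{lem:num}(ii) gives $b(\cA)=(\frac29+o(1))d^2$, and $\sum(m_P-3)=3b(\cA)-2\sum m_P$.
\end{proof}

\section{Almost parallel lines}\label{sec:drift}

A line of slope $\lambda$ rises by $\lambda$ between $x=0$ and $x=1$. The next lemma turns this into an obstruction: weights pointing in the direction of the slopes cannot cancel at most crossings with a large family of almost vertical lines.

\begin{lemma}\label{lem:drift}
Let $d\to\infty$, and let $V$ and $J$ be disjoint sets of at most $d$ lines in $\CC^2$, with $\liminf|V|/d>0$. Suppose that they have equations
\[
 K\colon x=a_K+\delta_Ky\quad(K\in V),\qquad H\colon y=b_H+\lambda_Hx\quad(H\in J),
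\]
with $\max|\delta_K|\to0$. For $H\in J$ let $\varphi_H$ be a nonnegative real multiple of $\lambda_H$, with $|\varphi_H|\le\min\{|\lambda_H|,|\lambda_H|^{-1}\}$. For $P\in\CC^2$ let $v_P$ be the number of lines of $V$ through $P$, and put $\Phi_P=\sum_{H\in J,\,H\ni P}\varphi_H$. Assume that
\[
 \sum_{P\in\CC^2}v_P|\Phi_P|=o(d^2).
\]
Then, along a subsequence, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{H\in J}|\varphi_H|=o(d)$;
\item a point $O\in\CC^2$ lies on all but $o(d)$ lines of $V$, and $\sum_{H\in J,\,H\not\ni O}|\varphi_H|=o(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive $\delta\to0$ with $\delta\ge\max|\delta_K|$. The lines of $J$ with $|\lambda_H|>\delta^{-1/2}$ have $|\varphi_H|\le\delta^{1/2}$, and deleting them affects neither the hypothesis nor the conclusion. Now $\lambda_H\delta_K=o(1)$, and every line of $J$ meets every line of $V$. After deleting $o(d)$ lines of $V$ we may also assume
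\begin{equation}\label{eq:cancel}
 \sum_{P\in K}|\Phi_P|=o(d)\qquad\text{for all }K\in V.
\end{equation}
If the lines of $V$ now have a common point $O\in\CC^2$, let $J'$ consist of the lines of $J$ not through $O$. Otherwise let $J'=J$. We must prove $\sum_{J'}|\varphi_H|=o(d)$. Let $\cP$ be the set of crossings of $V$ with $J'$. Every line of $J'$ contains at least two points of $\cP$, and the lines of $J\setminus J'$ contain none.

Fix $0<\eta<1$ and call $H\in J$ \emph{heavy} if $|\varphi_H|\ge\eta$. In that case $\eta\le|\lambda_H|\le1/\eta$. We claim that a heavy line $H_0\in J'$ meets only $o(d)$ other heavy lines at points of $\cP$.

Choose $K\in V$, and then $K'\in V$ with $K'\cap H_0$ as far as possible from $K\cap H_0$. Translations and complex dilations of $\CC^2$ preserve all slopes. Using them, we may assume that
\[
 H_0\colon y=\lambda_{H_0}x,\qquad K\colon x=\delta_Ky,\qquad K'\colon x=1+\delta_{K'}y .
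\]
By the choice of $K'$, all points of $\cP\cap H_0$ have $|x|\le2$. A heavy line $H$ through such a point therefore has $|b_H|\le4/\eta$.

Any $H\in J$ meets $K$ and $K'$ at the heights $b_H/(1-\lambda_H\delta_K)$ and $(b_H+\lambda_H)/(1-\lambda_H\delta_{K'})$. The bounded function $g(t)=t/\sqrt{1+|t|^2}$ satisfies $g((1+o(1))t)=g(t)+o(1)$, uniformly in $t\in\CC$. By \eqref{eq:cancel}, the sums of $\overline{\Phi_P}\,g(y(P))$ over $P\in K$ and over $P\in K'$ are both $o(d)$. Subtracting them gives
\[
 \sum_{H\in J}\operatorname{Re}\Bigl(\overline{\varphi_H}\,\bigl(g(b_H+\lambda_H)-g(b_H)\bigr)\Bigr)=o(d).
\]
The function $g$ is the gradient of the strictly convex function $\sqrt{1+|t|^2}$, so every term is nonnegative. By compactness, the terms with $H$ heavy and $|b_H|\le4/\eta$ are bounded below by a positive constant depending only on $\eta$. This proves the claim.

Let $u_P$ be the number of heavy lines through $P$, and $j_P$ the number of all lines of $J$ through $P$. The claim gives $\sum_{\cP}u_P(u_P-1)=o(d^2)$. Counting pairs of lines gives $\sum_{\cP}v_Pj_P\le d^2$ and $\sum_{\cP}v_P^2\le2d^2$. By Cauchy--Schwarz, the sum of $u_Pv_P$ over the points of $\cP$ with $u_P\ge2$ is $o(d^2)$. At each $P\in\cP$,
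\[
 \sum_{H\in J,\,H\ni P}|\varphi_H|\le
 \begin{cases}|\Phi_P|+2\eta j_P,&u_P\le1,\\ u_P+\eta j_P,&u_P\ge2.\end{cases}
\]
Multiplying by $v_P$ and summing, we get $|V|\sum_{J'}|\varphi_H|\le2\eta d^2+o(d^2)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Atoms of the limit measure}\label{sec:atoms}

Consider an extremal sequence in balanced coordinates. We may assume that the uniform probability measures on the points $[\alpha_H]$ of the dual plane converge weakly to a measure $\mu$. In this section we show that $\mu$ has no atoms.

\subsection{The mass of an atom}

\begin{proposition}\label{prop:atom}
If $\mu$ has an atom, then $\mu$ consists of three mutually orthogonal atoms of mass $1/3$.
\end{proposition}
\begin{proof}
By a unitary change, let the atom be the line $x=0$, and let $\omega$ be its mass. Only countably many dual lines through the atom carry further mass. After a unitary change of $y,z$ we may therefore assume $\mu\{\alpha_2=0\}=\omega$. Choose a set $V\subset\cA$ of $(\omega+o(1))d$ lines converging uniformly to $x=0$. Let $J$ consist of the remaining lines with $\alpha_{H,2}\ne0$. In the chart $z=1$ put
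\[
 \lambda_H=-\alpha_{H,1}/\alpha_{H,2},\qquad\varphi_H=-\alpha_{H,1}\overline{\alpha_{H,2}}=|\alpha_{H,2}|^2\lambda_H .
\]
A vertex on a line of $V$ has $p_1=o(1)$. At such a vertex the $(1,2)$ entry of $\Delta_P$ is $-\Phi_P+o(m_P)$. By Proposition~\ref{prop:tight}, Lemma~\ref{lem:drift} applies.

By the choice of $y$, the limiting proportion of lines outside $V$ with $|\alpha_{H,2}|\le\tau$ tends to zero with $\tau$. So any set of lines outside $V$ with $\sum|\alpha_{H,1}\alpha_{H,2}|=o(d)$ also has $\sum|\alpha_{H,1}|^2=o(d)$. Moreover $\sum_{\cA}|\alpha_{H,1}|^2=d/3$. In case (b) of the lemma we would get
\[
 \frac d3-o(d)\le\sum_{H\ni O}|\alpha_{H,1}|^2\le\frac{m_O}2+\|\Delta_O\|\le\frac d6+o(d),
\]
which is absurd. So case (a) holds. This means that $\omega=1/3$ and that the rest of $\mu$ is carried by $\{\alpha_1=0\}$.

The same applies to every atom. If there are two atoms, they are orthogonal, and the remaining mass sits at the point orthogonal to both. It remains to exclude a single atom.

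In that case put $e_P=m_P-v_P$. Two lines with $\alpha_{H,1}=o(1)$ whose distance in the dual plane is bounded below meet at a point tending to $(1:0:0)$. Such a point lies on no line of $V$. Since the rest of $\mu$ has no atoms, it follows that
\[
 \sum_{v_P>0}e_P(e_P-1)=o(d^2).
\]
If $v_P>0$, the $(1,1)$ entry of $\Delta_P$ gives $v_P-e_P\le2\|\Delta_P\|+o(m_P)$. Therefore
\[
 |V|(|V|-1)=\sum_Pv_P(v_P-1)\le\sum_{v_P>0}\bigl(e_P(e_P-1)+m_P(v_P-e_P)_+\bigr)=o(d^2),
\]
a contradiction.
\end{proof}

\subsection{Three orthogonal atoms}

\begin{proposition}\label{prop:noatom}
The measure $\mu$ has no atoms.
\end{proposition}
\begin{proof}
Otherwise we may assume that its atoms are the three coordinate lines. Choose sets $\cC_1,\cC_2,\cC_3\subset\cA$, each of exactly $N=(\frac13+o(1))d$ lines, converging uniformly to $x=0$, $y=0$ and $z=0$. In this proof the vertices are those of $\cC_1\cup\cC_2\cup\cC_3$. Each line has at most $r+1=N+o(N)$ of them.

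\emph{Counting.}
The \emph{type} of a vertex $P$ is the least $l$ for which $|p_l|$ is maximal, and $\sum^{(l)}$ denotes a sum over the vertices of type $l$. Let $a_i=a_i(P)$ be the number of lines of $\cC_i$ through $P$. Then $a_l=0$ at the vertices of type $l$. Counting pairs of lines gives
\[
 \sum_P\Bigl(\sum_ia_i^2-2\sum_{i<j}a_ia_j\Bigr)=\sum_P(a_1+a_2+a_3)-3N^2-3N\le o(N^2).
\]
Let $\{i,j,l\}=\{1,2,3\}$. At a vertex of type $l$ the summand on the left is $(a_i-a_j)^2$, and $\sum^{(l)}a_ia_j=N^2$. Hence
\begin{equation}\label{eq:equal}
 \sum\nolimits^{(l)}(a_i-a_j)^2=o(N^2),\qquad\sum\nolimits^{(l)}a_i^2=N^2+o(N^2).
\end{equation}
Up to $o(N^2)$, the number $I_l=\sum^{(l)}a_i$ is thus independent of $i\ne l$. Also $I_j+I_l=\sum_Pa_i^2-N^2=N^2$, up to the same error. So every $I_l$ is $N^2/2+o(N^2)$, and
\begin{equation}\label{eq:half}
 \sum\nolimits^{(l)}a_i(a_i-1)=\tfrac12N^2+o(N^2)\qquad(i\ne l).
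\end{equation}

Two lines of $\cC_1$ meet at a vertex of type $2$ or $3$. We speak of a \emph{$2$-pair} or a \emph{$3$-pair} accordingly. For $\varphi\colon\cC_1\to\CC$ with $|\varphi|\le1$, put $\Phi_P=\sum_{H\in\cC_1,\,H\ni P}\varphi_H$. Then
\begin{equation}\label{eq:energy}
 \sum\nolimits^{(3)}|\Phi_P|^2=\Bigl|\sum_H\varphi_H\Bigr|^2+\sum_{\text{$2$-pairs }\{H,H'\}}|\varphi_H-\varphi_{H'}|^2+o(N^2).
\end{equation}
To see this, let $H\in\cC_1$ have $n_H$ vertices of type $3$ and belong to $e_H$ $2$-pairs. Expanding both sides, the error is $\sum_H(n_H-e_H-1)|\varphi_H|^2$. Over the vertices of type $3$ on $H$, the sum of $a_1$ is $n_H+N-1-e_H$ and the sum of $a_2$ is $N$. So the error is at most $\sum^{(3)}a_1|a_1-a_2|$ in modulus, which is $o(N^2)$ by \eqref{eq:equal}. The same identity holds with $2$ and $3$ exchanged.

\emph{Rescaling $\cC_1$.}
Write $H\in\cC_1$ as $x=\xi_Hy+\zeta_Hz$, with $\xi_H,\zeta_H=o(1)$. Take a closed bidisc of least radius $s$ containing at least $19N/20$ of the points $(\xi_H,\zeta_H)$, and let $(\xi_0,\zeta_0)$ be its centre. Then $s>0$, and $s,\xi_0,\zeta_0$ tend to zero. Put
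\[
 q_H=(q_{H,1},q_{H,2})=(\xi_H-\xi_0,\zeta_H-\zeta_0)/s .
\]
We may assume that the uniform probability measures on the $q_H$ converge vaguely to a measure $\sigma$ on $\CC^2$. Its mass is $1-\tau$, with $0\le\tau\le1/20$.

Let $(\partial_1,\partial_2)=q_H-q_{H'}$. The point $p$ of $H\cap H'$ satisfies $\partial_1p_2+\partial_2p_3=0$. By \eqref{eq:equal}, all but $o(N^2)$ of the $3$-pairs meet on a line of $\cC_2$, where $p_2=o(1)$. A similar statement holds for the $2$-pairs. Hence, with $o(N^2)$ exceptions,
\begin{equation}\label{eq:axes}
 |\partial_2|\le o(1)|\partial_1|\ \text{ for $3$-pairs},\qquad|\partial_1|\le o(1)|\partial_2|\ \text{ for $2$-pairs}.
\end{equation}

\emph{The case $\tau>0$.}
If $L\to\infty$ slowly enough, then $(1-\tau+o(1))N$ lines have $|q_H|\le L$, and $(\tau+o(1))N$ lines have $|q_H|\ge L^2$. Divide the latter into $F_1$ and $F_2$ according to which coordinate of $q_H$ has the larger modulus. Let $|F_i|/N\to\tau_i$. By \eqref{eq:axes}, all but $o(N^2)$ of the $2$-pairs with exactly one line in $F_1$ have their other line in $F_2$. The same holds for the $3$-pairs with $F_1$ and $F_2$ exchanged.

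Apply \eqref{eq:energy} to the indicator function of $F_1$, and its symmetric version to that of $F_2$. Let $M_1,M_2$ be the limits of the left sides divided by $N^2$. Every pair in $F_1\times F_2$ is counted in exactly one of the two formulas, so
\[
 M_1+M_2=\tau_1^2+\tau_2^2+\tau_1\tau_2\le\tfrac32(\tau_1^2+\tau_2^2).
\]
By symmetry we may assume $\tau_1>0$ and $M_1\le\frac32\tau_1^2$. For the indicator function of $F_1$ the $\Phi_P$ are nonnegative integers. Hence
\[
 |F_1|\,N=\sum\nolimits^{(3)}\Phi_Pa_2\le\sum\nolimits^{(3)}\Phi_P^2+\sum\nolimits^{(3)}\Phi_P\sqrt{a_2(a_2-1)} .
\]
Cauchy--Schwarz and \eqref{eq:half} give $\tau_1\le M_1+\sqrt{M_1/2}$. Dividing by $\tau_1$, we get $1\le\frac3{40}+\frac{\sqrt3}2$, which is false.

\emph{The case $\tau=0$.}
Now the convergence to $\sigma$ is weak. By minimality of $s$, the measure $\sigma$ is not a point mass. By \eqref{eq:axes}, any two points of its support share a coordinate, so one coordinate is constant on the whole support. By symmetry, let it be $q_2$.

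Put $\psi(t)=t/(1+|t|^2)$. There is $t_0\in\CC$ with $\int\psi(q_1-t_0)\,d\sigma=0$. Indeed, the continuous map $t\mapsto\int\psi(q_1-t)\,d\sigma$ is a constant multiple of the gradient of
\[
 t\longmapsto\int\log\frac{1+|q_1-t|^2}{1+|q_1|^2}\,d\sigma .
\]
The integrand has modulus at most $\log(2+2|t|^2)$. It equals $\log(1+|t|^2)+O(1)$ on the closed unit bidisc, which has mass at least $19/20$. So the function tends to infinity with $|t|$ and has a minimum $t_0$.

Put $\lambda_H=q_{H,1}-t_0$ and $\varphi_H=\psi(\lambda_H)$. Then $\sum\varphi_H=o(N)$, while $\sum|\varphi_H|/N$ has a positive limit. We have $\partial_2=o(1)$ for all but $o(N^2)$ pairs. By \eqref{eq:axes}, $\partial_1=o(1)$ for all but $o(N^2)$ of the $2$-pairs. Thus \eqref{eq:energy} gives $\sum^{(3)}|\Phi_P|^2=o(N^2)$, and so $\sum^{(3)}a_2|\Phi_P|=o(N^2)$.

Use the affine coordinates
\[
 x'=\frac yz,\qquad y'=\frac{x-(\xi_0+st_0)y}{sz}.
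\]
A line $H\in\cC_1$ becomes $y'=\zeta_H/s+\lambda_Hx'$. A line $y=\gamma x+\gamma'z$ of $\cC_2$, with $\gamma=o(1)$, becomes $(1-\gamma(\xi_0+st_0))\,x'=\gamma'+\gamma sy'$. Hence Lemma~\ref{lem:drift} applies with $V=\cC_2$ and $J=\cC_1$. Its alternative (a) fails. So some point lies on $N-o(N)$ lines of $\cC_2$ and on a line of $\cC_1$. This point has type $3$, which contradicts \eqref{eq:half}.
\end{proof}

\section{Three large pencils}\label{sec:three}

\begin{lemma}\label{lem:high}
Along an extremal sequence,
\[
 \sum_{m_P\ge4}m_P=o(d^2),\qquad\sum_{m_P\ge4}m_P^2=(\tfrac13+o(1))d^2 .
\]
\end{lemma}
\begin{proof}
Let $t_m$ be the number of points of multiplicity $m$. At a double point $H\cap H'$ one has $\|\Delta_P\|^2=2|\langle\alpha_H,\alpha_{H'}\rangle|^2$. By Proposition~\ref{prop:tight}, for each $\tau>0$,
\[
 \limsup t_2/d^2\le(\mu\times\mu)\{|\langle\alpha,\alpha'\rangle|\le\tau\}.
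\]
Since $\mu$ has no atoms, only countably many dual lines $\alpha^\perp$ have positive mass, and the corresponding points $\alpha$ form a null set. So the right side tends to zero with $\tau$, and $t_2=o(d^2)$.

Now $\sum(m_P-3)=o(d^2)$ gives $\sum_{m_P\ge4}(m_P-3)=o(d^2)$, which implies the first assertion. From $\sum m_P=(\frac13+o(1))d^2$ we then get $t_3=(\frac19+o(1))d^2$. The second assertion follows from $\sum m_P(m_P-1)=d(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
If the theorem failed for some $\eta$, there would be an extremal sequence of counterexamples. The complex Szemer\'edi--Trotter theorem \cite{Toth,Zahl} states that $d$ lines have $O(d^2/m^3+d/m)$ points of multiplicity at least $m\ge2$. Fix a large $M$. A dyadic summation, as in Beck's theorem, gives
\[
 \sum_{M\le m_P\le d/M}m_P^2=O(d^2/M).
\]
The points with $4\le m_P<M$ contribute $o(d^2)$ to $\sum m_P^2$, by Lemma~\ref{lem:high}. So the points with $m_P>d/M$, of which there are $O(M)$ for large $d$, contribute at least $(\frac13-O(1/M)-o(1))d^2$.

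List the multiplicities in decreasing order, and let $w_1\ge w_2\ge\cdots$ be their limits after division by $d$, along a diagonal subsequence. We have shown that $\sum w_i^2\ge1/3$. On the other hand $w_i\le1/3$ by Lemma~\ref{lem:num}, and $\sum w_i\le1$ because two points share at most one line. Hence $w_1=w_2=w_3=1/3$. This contradicts the choice of the sequence.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:two}]
Take $\varepsilon\le1/2$ and $r_*\ge600$ from Theorem~\ref{thm:pencils} with $\eta=1/100$. Choose $c>1/3$ with $1/c>3-\min\{\varepsilon,1/r_*\}$.

Suppose that $k(\cA)\ne k(\cB)$. The hypothesis of either theorem remains true when $k$ decreases, so we may assume $k(\cA)<k(\cB)$. Then $k(\cA)=\mdr(\cA)=:r$ and $\mdr(\cB)>r$. Let $\cA_0$, $s$ and $r_0$ be as in Lemma~\ref{lem:red}, and put $d_0=d-s$. It suffices to show $\mdr(\cB_0)\le r_0$. By Lemma~\ref{lem:easy} we may assume $r_0\ge1$.

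For Theorem~\ref{thm:two}, pass from $(\cA,r)$ to $(\cA_0,r_0)$. The sum $m_P+m_Q$ drops by at most $2s$, and $r$ drops by at least $s$. So $2r+3-m_P-m_Q$ does not increase, and $d-2r$ does not decrease. Theorem~\ref{thm:transfer} applies to $\cA_0$.

For Theorem~\ref{thm:linear}, we have $r_0\le cd-s\le cd_0$. If $r_0<r_*$, then $d_0>3r_0-1$. So $d_0=3r_0$ by Lemma~\ref{lem:num}, and Lemma~\ref{lem:easy} applies. If $r_0\ge r_*$, then $d_0\ge(3-\varepsilon)r_0$, and Theorem~\ref{thm:pencils} gives two points of $\cA_0$ of multiplicity at least $0.99\,r_0$. For these points
\[
 20w\le0.4\,r_0+60\le r_0/2\le d_0-2r_0,
\]
so Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terao}]
Put $C=1/c-1$. We have $k(\cA)=d_1$ and $d=d_1+d_2+1$. So (a) implies the hypothesis of Theorem~\ref{thm:linear}, and (b) is that of Theorem~\ref{thm:two}. An arrangement is free if and only if $c_2=k(d-1-k)$ \cite[Proposition~2.2]{GST16}, and $c_2$ is determined by the lattice.
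\end{proof}

\section{Scope of the results}\label{sec:scope}

\paragraph{Chern classes do not decide the new range.}
Let $j\ge3$, $r=j(j+1)/2+3j+2$ and $n=r-1$, and let $\zeta$ be a primitive $n$-th root of unity. Start from the arrangement $xyz(x^n-y^n)(y^n-z^n)(x^n-z^n)=0$. Delete the lines $x=\zeta^ay$, $y=\zeta^az$ and $x=\zeta^az$ with $0\le a<j$. The remaining $d=3r-3j$ lines have minimal derivation $x^r\partial_x+y^r\partial_y+z^r\partial_z$. The defect is the number of triple points whose three lines were all deleted, namely $j(j+1)/2=d-2r-2$. So the arrangement is not free, although it has the Chern classes of a free arrangement with exponents $(r+1,d-r-2)$. The ratio of these exponents tends to $2$.

\paragraph{The constants.}
For all $n,j\ge2$, \cite[Theorem~1.2 and Section~4]{AAS} gives two arrangements with the same lattice and different splitting types. They have $d=j(4n+1)+3$ lines, the smaller value of $k$ is $2jn+1$, and there are two points of multiplicity $j(2n-1)+2$. Here $2k+3-m_P-m_Q=2j+1<2(d-2k)$. So $1/20$ cannot be replaced by $2$ in Theorem~\ref{thm:two}. For $n=2$ one has $k=(4d-3)/9$, which excludes $c=4/9$ in Theorem~\ref{thm:linear}.

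\paragraph{What remains open.}
It is natural to ask whether the splitting type is combinatorial whenever $k<(4d-3)/9$. We have not proved this, even for large $d$: Sections~\ref{sec:ext}--\ref{sec:three} depend on the near-equality in Proposition~\ref{prop:tight}. Terao's conjecture for nearly equal exponents, starting with $21$ lines, is not decided here.

\end{document}
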